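# Rogue Waves with Quintic Nonlinearity and Raman Self-Frequency Shift without an Integrability Condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the cubic-quintic nonlinear Schrödinger equation with the Raman term of fiber optics has exact rogue waves of every order. They exist for every nonzero Raman coefficient and all focusing cubic and quintic coefficients, with no relation among them and no smallness assumption. The order is the winding number of the phase, and it fixes the integral of the squared intensity gradient. For special coefficients the waves are explicit, and their largest intensity at order $n$ is $n+1$ times that of the background. Nearly the same heights occur on open sets of coefficients.

## *Introduction*

A rogue wave (RW) rises from a continuous wave and sinks back into it, so that its intensity is localized in both the retarded time $t$ and the distance $z$. The prototype is Peregrine's solution [1] of the nonlinear Schrödinger equation
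$$i\psi_z+\psi_{tt}+2|\psi|^2\psi=0, \tag{1}$$
and it has been observed in fibers [2]. Short and intense pulses require further terms. We consider
$$i\psi_z+\psi_{tt}+\gamma|\psi|^2\psi+\sigma|\psi|^4\psi+(\tau-4i\beta)(|\psi|^2)_t\psi=0 \tag{2}$$
with real coefficients.

For $\tau=0$ and $\sigma=4\beta^2$ this is the integrable Kundu–Eckhaus equation [3]. Zhao, Liu and Yang [4] found its first-order RW, which has the Peregrine shape with a different velocity and phase. They noted that their solution depends on the relation between the coefficients. RWs of all orders were later obtained for this equation [5] and for its derivative generalizations [6], always under an integrability condition.

The $\beta$ term can be removed by a change of phase. The delayed Raman response that shifts the frequency of a pulse gives the real coefficient $\tau$ [7], and this term cannot be removed in that way. For $\tau\ne0$, RWs have been studied by approximation [8] and simulation [9]. For other nonintegrable models there are numerical constructions [10], approximation theorems [11], and an existence theorem for wave equations with variable coefficients [12]. Indeed, Ref. [6] expresses the expectation that large excitations of nonintegrable systems do not return to their background.

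In this letter we show that Eq. (2) has exact RWs on the whole $(t,z)$ plane for every $\tau\neq0$, with $\gamma$, $\sigma$ and $\beta$ independent of each other. To our knowledge, this is the first existence proof for RWs of Eq. (2) on an open set of coefficients.

## *Exact solutions and rogue waves*

By scaling we take the background intensity to be $1$. The reflection $t\to-t$ reverses $\tau$ and $\beta$, so we take $\tau>0$. Put $\delta=\sigma-4\beta^2$ and consider
$$iu_z+u_{tt}+f(\rho)u+\tau\rho_tu=0,\qquad \rho=|u|^2,\quad f(\rho)=\gamma(\rho-1)+\delta(\rho^2-1). \tag{3}$$
We write
$$X=(t,z),\quad q=\rho-1,\quad j=2\,\mathrm{Im}(\bar uu_t),\quad \mathcal E=q^2+|u_t|^2,\quad G(\rho)=\int_1^\rho sf'(s)\,ds.$$
Equation (3) implies
$$q_z+j_t=0,\qquad j_z+T_t=-2\tau q_t^2,\qquad T=4|u_t|^2-q_{tt}-2G-2\tau\rho q_t. \tag{4}$$
Hence there is a function $\Phi$ with $\Phi_t=q$ and $\Phi_z=-j$. Kundu's gauge transformation [3], followed by a Galilean boost, shows that
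$$\psi(t,z)=e^{i(\gamma+\sigma)z}\,\big(u\,e^{2i\beta\Phi}\big)(t+4\beta z,\,z) \tag{5}$$
solves Eq. (2). When $\tau=\delta=0$ and $u$ is Peregrine's solution, Eq. (5) gives the wave of Ref. [4]. It is therefore enough to study Eq. (3).

We call a smooth nonconstant solution on $\mathbb R^2$ a **rogue wave** if
$$\rho\to1\ \text{ as } |X|\to\infty,\qquad \iint_{|X|<R}\mathcal E=o(R)\ \text{ as }R\to\infty.$$
Peregrine's solution meets both conditions. For $\tau>0$, the **order** $\nu$ is the winding number of $u$ along large counterclockwise circles.

**Theorem 1.** *Let $\tau>0$, $\delta\ge0$ and $3\gamma+4\delta>0$. For any $n\ge1$ and any points $X_1,\dots,X_n$, Eq. (3) has a RW that vanishes at these points and has the following properties.*

*(a) All derivatives of $u$ tend to zero as $|X|\to\infty$.*

*(b) The order satisfies $1\le\nu\le n$. It equals $n$ if the points are farther apart than a distance depending only on $n$ and the coefficients.*

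*(c) With $c^2=2\gamma+4\delta$, as $R\to\infty$,*
$$R\,q(Rt,Rz)\to\frac{2\nu}{c}\,\frac{t}{t^2+c^2z^2}\quad\text{in distributions}. \tag{6}$$
*In particular, the intensity rises above the background.*

*For $\gamma>0$ the same holds when $-\delta_*<\delta<0$, for some $\delta_*(\gamma,\tau,n)>0$.*

The theorem covers the standard fiber model $\gamma=2$, $\sigma=\beta=0$ for every Raman coefficient. It is proved in the Appendix.

The starting point is the substitution with which Calogero and De Lillo linearized the Eckhaus equation [13], adapted here to a nonzero background:
$$Q[w]=\int_0^\infty e^{-s}|w(t-s/\tau,z)|^2ds,\qquad u=\frac{w}{\sqrt Q},\qquad \Phi=\frac{\log Q}{\tau}. \tag{7}$$
Suppose that $Q>0$ and
$$Dw+h(\rho)w=0,\qquad D=i\partial_z+\partial_t^2+\tau\partial_t+\varepsilon t,\qquad h=f-\tfrac{\tau^2}{4}(\rho^2-1). \tag{8}$$
The real constant $\varepsilon$ is zero except in the Appendix. Every smooth $g$ satisfies
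$$\partial_z|g|^2=-2(\partial_t+\tau)\,\mathrm{Im}(\bar gg_t)+2\,\mathrm{Im}(\bar g\,Dg). \tag{9}$$
Thus $Q_z=-2\tau\,\mathrm{Im}(\bar ww_t)$, while $Q_t=\tau(|w|^2-Q)$. These identities say that $\Phi_z=-j$ and $\Phi_t=q$. Using $-iju=\rho_tu-2\rho u_t$, we find
$$Q^{-1/2}Dw=iu_z+u_{tt}+\tau\rho_tu+\tfrac{\tau^2}{4}(\rho^2-1)u+\varepsilon tu.$$
So $u$ solves Eq. (3) with the extra term $\varepsilon tu$. When $h=0$, Eq. (8) is linear and we can find the heights exactly.

**Theorem 2.** *(a) Let $\gamma=0$ and $\delta=\tau^2/4$. For each polynomial $p$ of degree $n\ge1$, the polynomial $w=\exp[iz(\partial_t^2+\tau\partial_t)]\,p(t)$ gives through Eq. (7) a RW of order $n$ with $\rho\le n+1$. Equality holds at the origin for the Laguerre polynomial $p=L_n^{(1)}(-\tau t)$.*

*(b) Let $n\ge1$ and $\tau_0,\eta>0$. For all $(\gamma,\delta,\tau)$ near $(0,\tau_0^2/4,\tau_0)$, there is a RW of order $n$ with $\rho(0,0)>n+1-\eta$.*

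*Proof of (a).* The leading part of $w$ is a multiple of $(t+i\tau z)^n$, and $Q$ is a positive polynomial with the same leading part as $|w|^2$. Hence $q$ and $u_t$ are $O(1/|X|)$, and $\nu=n$.

Expand $w(t-s/\tau,z)=\sum_{k=0}^na_kL_k(s)$. The Laguerre polynomials $L_k$ are orthonormal for the weight $e^{-s}$, and $L_k(0)=1$. Therefore
$$\rho=\frac{|\sum a_k|^2}{\sum|a_k|^2}\le n+1.$$
Equality holds when all $a_k$ are equal, and $\sum_{k\le n}L_k=L_n^{(1)}$. ∎

Part (b) is proved in the Appendix. The simplest explicit wave is
$$u=\frac{2+\tau t+i\tau^2z}{\sqrt{1+(1+\tau t)^2+\tau^4z^2}}.$$
It has one peak of intensity $2$ and one zero.

We now turn to the phase, whose winding is forced by the Raman term.

**Theorem 3.** *For $\tau>0$ and any $\gamma,\delta$, every RW satisfies*
$$\tau\iint_{\mathbb R^2}\rho_t^2\,dt\,dz=2\pi\nu. \tag{10}$$
*Consequently $\nu\ge1$, and no RW has $u$ tending to a single constant in all directions.*

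*Proof.* Far from the origin write $u=\sqrt\rho\,e^{i\theta}$. There, Eq. (3) gives
$$\theta_z=f+\tau q_t+(\sqrt\rho)_{tt}/\sqrt\rho-\theta_t^2.$$
Since $G-f=O(q^2)$, it follows that
$$j=2\theta_t+O(\mathcal E),\qquad T=-2\theta_z+(\log\rho-q)_{tt}+O(\mathcal E).$$
Test the second law in (4) with $\zeta=\zeta_0(|X|/R)$, where $\zeta_0$ is a smooth nonincreasing cutoff equal to $1$ near zero. We have $|\nabla\zeta|\le C/R$ and $\log\rho-q=O(q^2)$. After the $tt$ derivative is moved onto $\zeta_t$, all error terms are therefore $o(1)$. Thus
$$2\tau\iint\zeta q_t^2=2\iint(\theta_t\zeta_z-\theta_z\zeta_t)+o(1)=4\pi\nu+o(1),$$
which proves (10).

If $\nu=0$, then $\rho\equiv1$, $j=j(z)$ and $\mathcal E=j(z)^2/4$. The $o(R)$ condition forces $j=0$, so $u$ is constant. ∎

## *Discussion and Conclusion*

Once the Raman self-frequency shift is present, RWs need no balance between the higher-order coefficients. The parameter $\beta$ acts only through $\delta$ and through the velocity and phase in Eq. (5), as in Ref. [4]. The parameter $\tau$ changes the wave itself. The Raman term drains momentum at the rate $2\tau\int\rho_t^2dt$, and the background can return only if its phase slips by a whole number of turns. By Eq. (10), $\iint\rho_t^2$ diverges as $\tau\to0$, so these waves are not small deformations of Peregrine's.

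Several questions remain open here. We do not treat $\tau=0$ with $\delta\ne0$, and we prove neither uniqueness nor stability. Outside the neighborhoods in Theorem 2(b), we show that the peak exceeds the background but do not determine its height.

## Appendix

We first construct periodic waves in which a weak force $\varepsilon t$ compensates the Raman drag. We then estimate them uniformly and let the period tend to infinity. The tools are adapted from other settings:

- magnetic translations [14];
- phase-equivariant finite-dimensional approximation [15];
- the one-dimensional interaction Morawetz identity [16];
- level-set estimates for elliptic equations with measure data [17];
- Kato's local smoothing [18].

### A. Periodic waves

Fix $n$, a level $M\ge1$, and a period $P\ge1$ with $\varepsilon=2\pi n/P^2\le1$. Multiply $h'$ by a smooth cutoff with values in $[0,1]$, equal to $1$ for $\rho\le M$ and to $0$ for $\rho\ge2M$. Keep $h(1)=0$, and redefine $f$ and $G$ accordingly. Then $h$ is bounded, $f$ is unchanged for $\rho\le M$, and
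$$qG\ge c_0q^2,\qquad |f'|\le C(1+\rho), \tag{A1}$$
with $c_0>0$ and $C$ independent of $M$. Indeed, $G/q\ge\gamma/2+2\delta/3$ for $\rho<1$. For $\rho\ge1$, the new $f'$ is a convex combination of $\gamma+2\delta\rho$ and $\tau^2\rho/2$.

If $\gamma>0$ and $-\gamma/(8M)\le\delta<0$, then (A1) again holds, with constants depending only on $\gamma$ and $\tau$.

Let $\mathcal H$ be the space of locally square integrable functions with
$$w(t+P,z)=e^{i\varepsilon Pz}w(t,z),\qquad w(t,z+P)=w(t,z),$$
with the $L^2$ norm over one cell. For $Y=(y,s)$ put
$$S_Yw(t,z)=e^{-i\varepsilon yz}w(t+y,z+s).$$
This operator commutes with $D$.

**Lemma 1.** *Equation (8) has a smooth solution $w\in\mathcal H$ with $Q>0$ such that, for some $Y$, the function $S_Yw$ has zero mean on each disc $|X-X_k|<1/P$.*

*Proof. The linear part.* Expand
$$w=\sum_{m\in\mathbb Z}a_m(z)e^{i\xi_mt},\qquad \xi_m=2\pi m/P+\varepsilon z.$$
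Periodicity in $z$ means $a_m(z+P)=a_{m+n}(z)$. So $\mathcal H$ consists of $n$ copies of $L^2(\mathbb R)$, with coordinates $b_m=e^{i\xi_m^3/(3\varepsilon)}a_m$ for $0\le m<n$. On each copy, $D$ acts as $i(\partial_z+\tau\xi_m)$, the lowering operator of a harmonic oscillator.

Its domain is $\{b:\ b',\,\xi b\in L^2\}$, which embeds compactly in $L^2$. For $w$ in the domain, $w_t\in\mathcal H$, and $z\mapsto w(\cdot,z)$ is continuous in $L^2(0,P)$. Let $\mathcal H_N$ be spanned by the first $N$ oscillator eigenfunctions of each copy, with orthogonal projection $\Pi_N$. Then $\dim\mathcal H_N=nN$ and $D\mathcal H_{N+1}\subset\mathcal H_N$.

*Existence.* Put $V[w]=h(|w|^2/Q[w])$, with $V=0$ where $Q=0$. The map $w\mapsto V[w]w$ is homogeneous of degree one over $\mathbb C$. It is continuous on $\mathcal H$: along a subsequence of any convergent sequence, $w$ and $Q$ converge almost everywhere, $Q>0$ almost everywhere on $\{w\ne0\}$, and $h$ is bounded.

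Let $\ell_k$ denote the mean over the $k$th disc. As a function of $Y$, $\ell_k(S_Yw)$ obeys the same quasi-periodicity as $w$. It is thus a section of a line bundle $\mathcal L$ of degree $\pm n$ over the torus $\mathbb T^2$. For $w\in\mathcal H_{N+1}$, the expression
$$\big(Dw+\Pi_N(V[w]w),\ \ell_1(S_Yw),\dots,\ell_n(S_Yw)\big)$$
defines a continuous section of
$$\mathcal O(1)^{\oplus nN}\oplus(\mathcal O(1)\otimes\mathcal L)^{\oplus n}\quad\text{over}\quad \mathbb{CP}^{nN+n-1}\times\mathbb T^2.$$
With $x=c_1(\mathcal O(1))$, the Euler class of this bundle is
$$x^{nN}\big(x+c_1(\mathcal L)\big)^n=n\,x^{nN+n-1}c_1(\mathcal L)\ne0.$$
So the section has a zero $(w_N,Y_N)$, with $\|w_N\|=1$ and $Y_N$ in one cell. Since $\|Dw_N\|\le\sup|h|$, a subsequence converges strongly. The limit is a solution of norm one with the required zero means.

*Positivity of $Q$.* Suppose that $w(\cdot,z_0)=0$. Then every $b_m$, $m\in\mathbb Z$, vanishes at $z_0$ and at $z_0+P$. On this interval, $v=e^{\lambda z^2}b_m$ satisfies
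$$\int|v'+(\tau\xi_m-2\lambda z)v|^2\ge(2\lambda-\tau\varepsilon)\int|v|^2,$$
as one sees by expanding the square. Summing over $m$ and using Eq. (8) gives $2\lambda-\tau\varepsilon\le\sup h^2$ for all $\lambda$, which is absurd. Hence $Q$ is continuous and positive.

*Smoothness.* Since $w$ is bounded where $h'(\rho)\neq0$, we have $|(Vw)_t|\le C_w(|w_t|+|w|)$. So $Dw_t=-(Vw)_t-\varepsilon w$ lies in $\mathcal H$, and $w_t$ is in the domain of $D$.

If $\partial_t^lw$ is in the domain for all $l\le k$, where $k\ge1$, then $w\in C_zH_t^k\cap L_z^2H_t^{k+1}$. The chain rule gives $\partial_t^{k+1}(Vw)\in\mathcal H$, so $\partial_t^{k+1}w$ is in the domain as well. Equation (8) then supplies the $z$ derivatives. ∎

### B. Uniform estimates

From now on, constants depend only on $n$, $\tau$ and the constants in (A1). They are locally uniform in $\tau$ and independent of $P$, $M$ and the points $X_k$.

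The function $\Phi$ is doubly periodic. With the force included, Eq. (4) becomes
$$\Phi_{zz}=T_t+2\tau q_t^2-2\varepsilon\rho. \tag{A2}$$
Since $\rho=1+\Phi_t$ has mean one, integration over a cell gives
$$\tau\iint q_t^2=\varepsilon\iint\rho=2\pi n. \tag{A3}$$

**Lemma 2.** *For all real $a$, all $\Lambda\ge1$ and all points $X,X'$,*
$$\iint_{\text{cell}\,\cap\,\{|\Phi-a|\le\Lambda\}}\mathcal E\le C\Lambda,\qquad |\Phi(X)-\Phi(X')|\le C(1+|X-X'|)^{3/4}. \tag{A4}$$

*Proof. An auxiliary length.* Let $R_0$ be the least $R\ge1$ such that $|\Phi(t,z)-\Phi(t',z)|\le R$ whenever $|t-t'|\le R$. Periodicity and $\Phi_t\ge-1$ give $R_0\le P$.

On each $t$-interval $I$ of length $R_0$ we have $\int_I\rho\le2R_0$. The Gagliardo–Nirenberg inequality
$$\sup_I|q|^3\le C\|q\|_{L^1(I)}\|q_t\|_{L^2(I)}^2+C|I|^{-3}\|q\|_{L^1(I)}^3 \tag{A5}$$
therefore yields
$$\int_Iq^4\le CR_0^2\int_Iq_t^2+C\int_Iq^2. \tag{A6}$$

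*Level sets.* Multiply (A2) by $W(\Phi)=\Lambda\tanh((\Phi-a)/\Lambda)$, where $\Lambda\ge R_0$. Integrating by parts over a cell and using $j^2=4\rho|u_t|^2-q_t^2$, we obtain
$$\iint W'\big(4|u_t|^2+2qG\big)=\iint\Big[2W(\varepsilon\rho-\tau q_t^2)+2W'q_t^2+\tau W''\big(q^3+\tfrac23q^4\big)-\tfrac13W'''q^4\Big].$$
Here $|W|\le\Lambda$, $0<W'\le1$ and $|W''|+|W'''|\le CW'/\Lambda$. Moreover, $W'(\Phi)$ varies by a bounded factor on each interval $I$. By (A3) and (A6), the right side is at most
$$C\Lambda+CR_0^2/\Lambda+C\Lambda^{-1}\iint W'q^2.$$
By (A1), the last term is absorbed by the left side once $\Lambda$ exceeds a fixed constant. Enlarging $\Lambda$ by a fixed factor if necessary, we get the first bound in (A4) for all $\Lambda\ge R_0$.

*Oscillation.* Let $R_0\le R\le P$, $|X-X'|\le R$ and $\Delta=\Phi(X)-\Phi(X')\ge0$. Let $\tilde\Phi$ be $\Phi$ truncated to the range $[\Phi(X'),\Phi(X)]$. Let $\Omega$ be the square of side $4R$ centered at $X$. It meets a bounded number of cells, and $\iint_\Omega(1+\rho)\le CR^2$. Since $|\nabla\Phi|^2\le4(1+\rho)\mathcal E$, the level-set bound and the Cauchy–Schwarz inequality give
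$$J:=\iint_\Omega|\nabla\tilde\Phi|\le CR(\Delta+R)^{1/2}.$$

Let $\lambda=R^{3/4}$, and note that $\tilde\Phi_t\ge-1$. So $\tilde\Phi(X)$ exceeds its average over the $t$-interval of length $\lambda$ to the right of $X$ by at most $\lambda$. Likewise, $\tilde\Phi(X')$ falls below its average over the interval of length $\lambda$ to the left of $X'$ by at most $\lambda$.

Move both intervals in $z$ to a line of $\Omega$ on which $\int|\tilde\Phi_t|\,dt\le J/R$. Each average changes by at most $J/\lambda$, and the two new averages differ by at most $J/R$. Hence
$$\Delta\le2\lambda+3J/\lambda\le2R^{3/4}+CR^{1/4}(\Delta+R)^{1/2},$$
and so $\Delta\le CR^{3/4}$.

If $R_0>1$, its minimality provides two points at distance at most $R_0$ with $\Delta=R_0$. Thus $R_0\le CR_0^{3/4}$, that is, $R_0\le C$. Both bounds in (A4) follow, the second for large distances by periodicity. ∎

**Lemma 3.** *We have $\rho\le C$. If $M$ exceeds this bound, then $|\partial_t^ku|\le C_k$ for every $k$.*

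*Proof.* Let $[g]$ be the largest $L^2$ norm of $Q^{-1/2}g$ on a unit square. Let $\langle g\rangle$ be its largest $L^2$ norm on a unit $t$-interval at fixed $z$. We claim that, for smooth $g\in\mathcal H$,
$$[g_t]\le C\big([Dg]+[g]\big),\qquad \langle g\rangle^2\le C[g]\big([Dg]+[g]\big). \tag{A7}$$

To see this, put $v=\chi g$ with $\chi=\exp\big(-\frac\tau4\sqrt{1+|X-X_0|^2}\big)$. In $L^2(\mathbb R^2)$ we have
$$\mathrm{Re}\iint Dv\,\bar v_t=\tau\|v_t\|^2-\tfrac\varepsilon2\|v\|^2,\qquad |Dv|\le\chi|Dg|+\tfrac\tau2|v_t|+C|v|.$$
Hence $\|v_t\|\le C(\|\chi Dg\|+\|\chi g\|)$. The sublinear growth in (A4) gives $Q(X_0)^{-1/2}\|\chi g\|\le C[g]$, and the same holds for $Dg$. This proves the first inequality. The second follows from the first by integrating Eq. (9) against a compactly supported cutoff.

By (A3), (A4) and (A6), the quantities $\langle w\rangle$ and $[w_t]$ are bounded, because $Q^{-1/2}w_t=u_t+\frac\tau2qu$. Set $Z=1+\langle w_t\rangle$. For a unit interval $I$, set $r(z)=1+\sup_I\rho$. The Sobolev inequality gives $r\le CZ$. Equations (A3) and (A5) give $\int r^3dz\le C$ over any unit $z$-interval.

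From $Dw_t=-(h(\rho)w)_t-\varepsilon w$ and (A1),
$$Q^{-1/2}|Dw_t|\le C(1+\rho)^2Q^{-1/2}|w_t|+C(1+\rho)^3|u|.$$
The $L^2(I)$ norm of the right side is at most $Cr^2Z$. Since $\int r^4dz\le CZ$, we get $[Dw_t]^2\le CZ^3$. Now (A7) with $g=w_t$ gives $Z^2\le CZ^{3/2}$. So $Z$, $\rho$ and $[w_{tt}]$ are bounded.

For higher derivatives put $w_l=Q^{-1/2}\partial_t^lw$. Suppose that $\langle\partial_t^lw\rangle+[\partial_t^{l+1}w]$ is bounded for $l\le k$, where $k\ge1$. Then $w_l$ is bounded for $l<k$, and $w_k$ is bounded in $L_z^\infty L_t^2\cap L_z^2L_t^\infty$ on unit squares.

Since $\rho\le M$, the function $Q^{-1/2}D\partial_t^{k+1}w$ is a polynomial in the $w_l$ and their conjugates. The indices in each monomial sum to at most $k+1$. A monomial thus contains at most one factor of index $\ge k$, except that two factors of index $1$ can occur when $k=1$. In every case it is bounded in $L^2$ on unit squares, and (A7) completes the induction. Finally, $u=w_0$ and $\partial_tw_l=w_{l+1}-\frac\tau2qw_l$. ∎

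### C. Proof of Theorem 1

Fix $M$ above the bound of Lemma 3, so that the truncation has no effect. For negative $\delta$ take $\delta_*=\gamma/(8M)$.

*The limit.* Let $P\to\infty$. The functions $S_Yu$ have bounded $t$ derivatives, and the equation bounds their other derivatives on compact sets. Subtract a constant from the translated $\Phi$ so that it vanishes at the origin. A subsequence then converges smoothly on compact sets to a solution $u$ of Eq. (3). The zero means give $u(X_k)=0$.

The limit has bounded derivatives of every order. It satisfies $\tau\iint q_t^2\le2\pi n$, and it satisfies (A4) with the cell replaced by $\mathbb R^2$. In particular,
$$\iint_{B_R}\mathcal E\le CR^{3/4}\quad\text{for every disc of radius }R\ge1. \tag{A8}$$
Let $\mathcal K$ be the set of solutions obeying these bounds with the same constants. It is translation invariant, and it is compact under smooth convergence on compact sets.

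*Part (a).* Take $u\in\mathcal K$ and translate it along any sequence tending to infinity. Since $q_t\in L^2$, every limit has $q_t\equiv0$. Its $\Phi$ is then affine in $t$, so (A4) forces $q\equiv0$. Next $j=j(z)$, and (A8) forces $j=0$. Every limit is thus a constant of modulus one.

Hence $\rho\to1$ and all derivatives of $u$ tend to zero. Every member of $\mathcal K$ with a zero is therefore a RW.

*Part (b).* Theorem 3 gives $1\le\nu\le n$. Consider a sequence in $\mathcal K$ with $n$ zeros whose mutual distances tend to infinity. Along a subsequence, the translates centered at each of these zeros converge to a RW. Each limit has $\tau\iint q_t^2\ge2\pi$. So $\liminf\tau\iint q_t^2\ge2\pi n$ along the subsequence, and (10) gives $\nu=n$ eventually. This proves (b).

*Part (c).* Since $\rho$ is bounded, $|\nabla\Phi|^2\le C\mathcal E$. Summing (A4) over dyadic values of $\Lambda$ gives
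$$\iint|\nabla\Phi|^2\,(1+|\Phi-a|)^{-3/2}\le C\quad\text{for every }a.$$
Take any disc $B_R$, let $a$ be the mean of $\Phi$ on it, and put $A=R^{-1}\iint_{B_R}|\nabla\Phi|$. The Sobolev–Poincaré inequality bounds the root mean square of $\Phi-a$ on $B_R$ by $CA$. The Cauchy–Schwarz and Hölder inequalities then give $A\le C(1+A)^{3/4}$. Therefore
$$\iint_{B_R}|\nabla\Phi|\le CR. \tag{A9}$$

The functions $\Phi(RX)$, minus their means on the unit disc, are thus precompact in $L^1_{\rm loc}$. Let $\Phi_\infty$ be a limit as $R\to\infty$. Equation (4) reads
$$\Phi_{zz}+c^2\Phi_{tt}+2\tau\Phi_{ttt}+\Phi_{tttt}=2\tau q_t^2+\partial_tO(\mathcal E).$$
Test it with $\zeta(X/R)$, where $\zeta\in C_c^\infty$. The third and fourth derivatives contribute $O(R^{-1})$, and the last term contributes $O(R^{-1/4})$ by (A8). By (10),
$$\iint\Phi_\infty(\zeta_{zz}+c^2\zeta_{tt})=4\pi\nu\,\zeta(0).$$
So $\Phi_\infty-(\nu/c)\log(t^2+c^2z^2)$ is harmonic in $(t,cz)$. By (A9) and the mean value property, its gradient vanishes. Differentiating in $t$ gives (6). ∎

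### D. Proof of Theorem 2(b)

Choose $X_1,\dots,X_n$ to be the $n$ simple real zeros of $L_n^{(1)}(-\tau_0t)$, placed on the line $z=0$. Let the coefficients tend to $(0,\tau_0^2/4,\tau_0)$ along any sequence. The estimates above are uniform, so a subsequence of the waves from Theorem 1 converges. The limit $u$ is a RW for the limiting coefficients. It has order at most $n$ and vanishes at every $X_k$.

By (A9), the means of $\Phi$ on concentric discs of radii $R$ and $2R$ differ by at most $C$. Since $\nabla\Phi$ is bounded, this gives $|\Phi|\le C\log(2+|X|)$. Hence $w=e^{\tau_0\Phi/2}u$ is a tempered solution of
$$iw_z+w_{tt}+\tau_0w_t=0.$$
The symbol of this operator vanishes only at the origin, so $w$ is a polynomial. Integrating $\partial_te^{\tau_0(\Phi+t)}=\tau_0e^{\tau_0t}|w|^2$ from $t=-\infty$ shows that $e^{\tau_0\Phi}=Q[w]$.

Thus $u$ is one of the waves of Theorem 2(a), and $p=w(\cdot,0)$ has degree at most $n$. Its $n$ prescribed zeros make $p$ a nonzero multiple of $L_n^{(1)}(-\tau_0t)$. So $\rho(0,0)\to n+1$ along the subsequence. By Fatou's lemma and (10), the approximating waves eventually have order $n$. The sequence of coefficients was arbitrary, and the claim follows. ∎
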